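\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The sharp gain in the non-local Gehring lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a reverse H\"older inequality with exponent $q$ and a tail of total mass $\Lambda$, on a space of homogeneous type with doubling constant $C$, improves to the exponent $q+q(1-1/q)^q/(C\Lambda^q)$. The factor $q(1-1/q)^q$ is best possible for every $q$, every tail and every integer $C\ge2$. As $\Lambda\downarrow1$, the best exponent grows like $(\Lambda-1)^{-1/2}$. Fractional data terms of any order are allowed, with optimal integrability.
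\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gehring \cite{Ge}, a function whose $L^q$ means over balls are controlled by its $L^1$ means lies locally in $L^p$ for some $p>q$. Auscher, Bortz, Egert and Saari \cite[Theorems 2.2 and 3.2]{ABES} extended this to the non-local inequality
\begin{equation}\label{eq:RH0}
\Big(\fint_B u^q\,d\mu\Big)^{1/q}\le A\sum_{k=0}^\infty\alpha_k\fint_{N^kB}u\,d\mu
\end{equation}
on a space of homogeneous type, with two further data terms on the right. Their exponent $p$ is not explicit, and it depends on $\alpha_0$, on $N$ and on the exponent of the data, among other parameters.

This paper is about how large $p$ can be. Put $\Lambda=A\sum_k\alpha_k$ and let $C_K$ be the doubling constant, normalized as in \eqref{eq:space} below. Our main result, Theorem~\ref{thm:main}, gives the non-local Gehring lemma with
\begin{equation}\label{eq:gain}
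p=q+\frac{\kappa_q}{C_K\Lambda^q},\qquad \kappa_q:=q\Big(1-\frac1q\Big)^q .
\end{equation}
Thus the tail enters only through its total mass. For $\Lambda$ close to $1$ the theorem gives $p$ of size $(C_K(\Lambda-1))^{-1/2}$, and for $\Lambda\le1$ it gives every finite $p$. It also removes the restrictions on the order of the fractional data term and lowers the integrability required of that term.

These bounds are optimal. In Section~\ref{sec:opt} we prove, for each fixed tail, that $\kappa_q$ cannot be replaced by a larger number for any integer $C_K\ge2$, that \eqref{eq:gain} has the right order uniformly in $C_K\ge2$ and $\Lambda^q\ge2$, and that $(\Lambda-1)^{-1/2}$ is the true rate near $\Lambda=1$. Section~\ref{sec:metric} shows that the loss of a full factor $C_K$ already occurs for metrics, and Section~\ref{sec:data} treats the data term. We do not obtain a closed formula for the best exponent at a given finite $\Lambda>1$. Also, optimality refers to the class of all spaces with the given constants; a particular space may allow more.

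Earlier quantitative work is as follows. Without a tail, the exact exponent on an interval is due to D'Apuzzo--Sbordone \cite{DS} and Korenovskii \cite{Ko}, and the function $G_q$ below is theirs. The growth of the exponent as the constant tends to $1$ goes back to Bojarski \cite{Bo} and Wik \cite{Wi}; see \cite{AB} for metric spaces. For a single dilated ball on the right, Anderson, Hyt\"onen and Tapiola \cite[Section 6]{AHT} obtain a gain proportional to the power $-q$ of a dyadic reverse H\"older constant, with an unspecified structural factor. Prats \cite{Pr} has a local version for doubling measures on $\mathbb R^n$. For the geometric tails that define $C_p$ weights on $\mathbb R^n$, Canto \cite{Ca} found the order of the gain in terms of a Fujii--Wilson constant.

Our proof keeps the outline of \cite{ABES}: a stopping time, a level set estimate, and an iteration over growing sets. To lose no constants, we replace the weak type estimate for $u$ by a test function modelled on the one-dimensional extremal. The examples are martingales with small steps, placed on trees whose distance is distorted so that balls see too little of the set where $u$ is large.

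\section{Quasi-metric spaces}

Let $d:X\times X\to[0,\infty)$ be symmetric and vanish exactly on the diagonal. Let $\mu$ be a Borel measure, and assume that the balls $B(x,r)=\{y:d(x,y)<r\}$ are Borel sets. We call $(X,d,\mu)$ a \emph{space of homogeneous type with constants} $K>1$ and $C_K$ if
\begin{equation}\label{eq:space}
d(x,z)\le K\max\{d(x,y),d(y,z)\},\qquad 0<\mu(KB)\le C_K\,\mu(B)<\infty
\end{equation}
for all points and balls. Every space of homogeneous type has such constants. For a metric we may take $K=2$, and then $C_K$ is the usual doubling constant. Let $D>0$ be any number with $\mu(B(x,R))\lesssim(R/r)^D\mu(B(x,r))$ for $R\ge r$.

By \cite{MS}, $d$ is comparable to a power of a metric. Let $M$ be the uncentered maximal operator of that metric, so that $\fint_Bv\,d\mu\lesssim Mv$ on each ball $B$. We use the maximal theorem and the Lebesgue differentiation theorem \cite{BB}. All functions are Borel.

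A number $\sigma>1$ is an \emph{admissible dilation} if there is $\eps_0\in(0,1]$ such that $B(x,\eps_0R)\subset B(x_0,\sigma R)$ whenever $x\in B(x_0,R)$. The value $\sigma=K$ is always admissible, and in a metric space every $\sigma>1$ is.

A \emph{tail} consists of $N>1$ and numbers $\alpha_k\ge0$ with $0<\alpha:=\sum_{k\ge0}\alpha_k<\infty$. We write
\[
a_v(B):=\sum_{k=0}^\infty\alpha_k\fint_{N^kB}v\,d\mu,\qquad
a^*_v(B):=\sup_{m\ge0}\sum_{k=0}^\infty\alpha_{k+m}\fint_{N^kB}v\,d\mu .
\]
If $(\alpha_k)$ is non-increasing, as in \cite{ABES}, then $a_v^*=a_v$. Finally, for $p>q>1$ let
\[
G_q(p):=\frac p{p-q}\Big(1-\frac1p\Big)^q .
\]
This function decreases from $\infty$ to $1$ on $(q,\infty)$.

\begin{theorem}\label{thm:main}
For each $q>1$ there is $c_q\in(0,1]$ with the following property. Let $(X,d,\mu)$ satisfy \eqref{eq:space}, fix a tail, let $A,s>0$ and $\beta\ge0$, and put $\Lambda=A\alpha$. Suppose that $u,f,h\ge0$, that $u^q,f^q,h^s$ are integrable on balls, and that for every ball $B=B(x,R)$,
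\begin{equation}\label{eq:RH}
\Big(\fint_Bu^q\,d\mu\Big)^{1/q}\le Aa_u(B)+a_{f^q}(B)^{1/q}+R^\beta a_{h^s}(B)^{1/s}.
\end{equation}
Let $p>q$ satisfy one of the conditions
\[
\text{\rm(i)}\quad G_q(p)>C_K\Lambda^q,\qquad\qquad\text{\rm(ii)}\quad C_K\,p^2(\Lambda-1)\le c_q .
\]
Let $t<\infty$ satisfy $t\ge s$ and $1/t\le1/p+\beta/D$, with at least one of these two inequalities strict. Then for every admissible $\sigma$ and every ball $B$ of radius $R$,
\begin{equation}\label{eq:concl}
\begin{split}
\Big(\fint_Bu^p\,d\mu\Big)^{1/p}&\lesssim a^*_u(\sigma B)+a^*_{f^q}(\sigma B)^{1/q}+R^\beta a^*_{h^s}(\sigma B)^{1/s}\\
&\qquad+\Big(\fint_{\sigma B}f^p\,d\mu\Big)^{1/p}+R^\beta\Big(\fint_{\sigma B}h^t\,d\mu\Big)^{1/t},
\end{split}
\end{equation}
with an implicit constant independent of $u,f,h$ and $B$.
\end{theorem}

\begin{remark}
The exponent \eqref{eq:gain} satisfies (i), because $p(1-1/p)^q>\kappa_q$. In \cite[Theorems 2.2 and 3.2]{ABES} it is assumed that $s<q$ and $\beta\ge D(1/s-1/q)$, and the exponent of $h$ is $ps/q$. Then $t=ps/q$ satisfies both of our inequalities strictly, so it is allowed but never optimal. Those theorems follow on taking $\sigma=N$, respectively $\sigma=NE^2$ in their notation. The Sobolev relation between $t$ and $p$ appears in \cite[Theorem 4.3]{ABES} under a global lower volume bound, which we do not assume.
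\end{remark}

From now on $U(B):=\fint_Bu\,d\mu$ and $V(B):=(\fint_Bu^q\,d\mu)^{1/q}$. We need two lemmas. The first is Vitali's argument with the exact dilation $K$.

\begin{lemma}\label{lem:cover}
Let $\nu_1,\nu_2$ be Borel measures and $E$ a bounded Borel set. Suppose that each $x\in E$ is the center of a ball $B_x$ with $\nu_1(KB_x)\le\nu_2(B_x)$, and that only countably many radii occur. Then $\nu_1(E)\le\nu_2(X)$.
\end{lemma}

\begin{proof}
Enumerate the radii and let $E_n$ consist of the points that use one of the first $n$. Among the balls $B_x$, $x\in E_n$, repeatedly select one of largest radius that is disjoint from those already selected. By doubling, this stops after finitely many steps. Each $B_x$ meets a selected ball $B_i$ of at least the same radius, so $x\in KB_i$. Hence the outer $\nu_1$-measure of $E_n$ is at most $\sum_i\nu_2(B_i)\le\nu_2(X)$. The outer measure generated by a measure is continuous along increasing sequences of arbitrary sets, and $E_n\uparrow E$.
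\end{proof}

The second lemma is the only place where (i) and (ii) are used.

\begin{lemma}\label{lem:test}
Assume {\rm(i)}, or assume {\rm(ii)} with equality and $c_q$ small enough. There are $\delta>0$ and a continuous $\Psi:[0,\infty)\to\mathbb R$ vanishing near $0$, both depending only on $p,q,\Lambda,C_K$, such that:
\begin{enumerate}
\item For some $v_1>1$ we have $\Psi\le0$ on $[0,v_1]$ and $0\le\Psi(v)\le v^q$ for $v\ge v_1$.
\item $\int_0^\infty\Psi(v)v^{-p-1}\,dv>0$.
\item Let $u\ge0$, a ball $B$ and $\omega\in[0,1]$ satisfy $U(KB)\le1<U(B)$ and
\begin{equation}\label{eq:two}
V(B')\le\Lambda\big((1-\omega)U(B')+\omega\big)+\delta\qquad\text{for }B'=B\text{ and }B'=KB.
\end{equation}
Then for $\tilde B=B$ or for $\tilde B=K^{-1}B$,
\[
\int_{K\tilde B}\Psi^+(u)\,d\mu\le\int_{\tilde B}\Psi^-(u)\,d\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_0=1-1/p$. The conclusion of (3) can be rewritten as
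\begin{equation}\label{eq:goal}
\int_{\tilde B}\Psi(u)\,d\mu+\int_{K\tilde B\setminus\tilde B}\Psi^+(u)\,d\mu\le0 .
\end{equation}

\emph{Case} (i). Choose $\delta>0$ and $M_0>1$ with $C_K(\Lambda+\delta)^q\le M_0<G_q(p)$. The convex function
\[
\Psi_0(v)=v^q-M_0-p(M_0-v_0^q)(v-1)
\]
vanishes at $v_0$ and is negative at $1$. Hence $\Psi:=\Psi_0\one_{[v_0,\infty)}$ satisfies (1), and $\Psi\le\Psi_0$. Since $\int_{v_0}^\infty(v-1)v^{-p-1}dv=0$, the integral in (2) equals $p^{-1}v_0^{-p}(G_q(p)-M_0)>0$. Take $\tilde B=B$. As $U(B)>1$ and $V(KB)\le\Lambda+\delta$, the left side of \eqref{eq:goal} is at most
\[
\int_{KB}u^q\,d\mu-M_0\,\mu(B)\le\big(C_K(\Lambda+\delta)^q-M_0\big)\mu(B)\le0 .
\]

\emph{Case} (ii). Here implicit constants depend only on $q$. Put
\[
\delta=\Lambda-1=\frac{c_q}{C_Kp^2},\qquad \Phi(v)=v^q-1-q(v-1)\ge0,
\]
and let $\Psi=\phi-\psi$, where
\[
\phi(v)=\Phi\Big(\frac v{1+1/p}\Big)\one_{\{v>1+1/p\}},\qquad \psi(v)=2p\,3^qC_K\delta\,(v-v_0)^+ .
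\]
Then $\Psi$ vanishes on $[0,v_0]$, is convex on $[v_0,\infty)$, is negative at $1$ and tends to infinity. This gives (1). Property (2) holds for small $c_q$ because
\[
\int_0^\infty\frac{\phi(v)}{v^{p+1}}dv=\frac{(1+1/p)^{-p}\,q(q-1)}{p(p-1)(p-q)}\ge\frac{q(q-1)}{e\,p^2(p-1)},\qquad
\int_0^\infty\frac{\psi(v)}{v^{p+1}}dv\le\frac{2e\,3^qc_q}{p^2(p-1)} .
\]

For (3), we first show that $U(B)$ is close to $1$. Jensen's inequality gives, for any ball $B'$ with $U(B')>0$,
\begin{equation}\label{eq:jensen}
\Phi\Big(\frac{U(K^{-1}B')}{U(B')}\Big)\le C_K\fint_{B'}\Phi\Big(\frac u{U(B')}\Big)d\mu=C_K\Big(\frac{V(B')^q}{U(B')^q}-1\Big).
\end{equation}
Let $y=\min\{U(B)-1,1\}$ and $z=1-U(KB)\in[0,1)$. By \eqref{eq:two},
\[
V(B)\le(1+2\delta)U(B)-\omega(U(B)-1),\qquad V(KB)\le U(KB)+\omega z+2\delta\le3 .
\]
Since $U(B)\le V(B)$, the first inequality yields $\omega y\le4\delta$. The second, with \eqref{eq:jensen} for $B'=KB$ and Taylor's formula, yields
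\[
(y+z)^2\lesssim\int_{1-z}^{1+y}(1+y-v)v^{q-2}dv\lesssim(1-z)^q\,\Phi\Big(\frac{U(B)}{1-z}\Big)\lesssim C_K(\delta+\omega z).
\]
Multiplying by $y/(y+z)$, we get $y^2\lesssim C_K(\delta+\omega y)\lesssim c_q/p^2$. So $U(B)\le1+1/p$ if $c_q$ is small, and therefore
\[
\fint_B\phi(u)\,d\mu\le\fint_B\Phi\Big(\frac u{U(B)}\Big)d\mu\le(1+2\delta)^q-1\le3^q\delta .
\]
Take $\tilde B=K^{-1}B$. By \eqref{eq:jensen}, $\Phi(U(\tilde B)/U(B))\le3^qc_q/p^2$. For small $c_q$ this forces $U(\tilde B)\ge1-1/(2p)$. Hence
\[
\int_{\tilde B}\psi(u)\,d\mu\ge3^qC_K\delta\,\mu(\tilde B)\ge\int_B\phi(u)\,d\mu,
\]
which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $f$ and $h$ by constants, we may assume $\alpha=1$ and $A=\Lambda$. In case (ii) we increase $A$ until equality holds. Fix $B$ of radius $R$ with finite right-hand side in \eqref{eq:concl}, and let $\mathcal T$ be the sum of the three terms containing $a^*$. Constants may depend on everything except $u,f,h,B$ and the parameters $j,\lambda,m$ below.

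\subsection*{Step 1. Parameters}
Take $\delta$ and $\Psi$ from Lemma~\ref{lem:test} and set
\[
\Psi_*^\pm(w)=\int_w^\infty\Psi^\pm(v)v^{-p-1}dv,\qquad\theta=\Psi^-_*(0)/\Psi_*^+(0)<1 .
\]
On $[0,v_1]$ the function $\Psi_*^+$ is constant, and beyond $v_1$ the function $\Psi_*^-$ vanishes. This gives the first of the following two relations, and the second is a change of variables:
\begin{equation}\label{eq:mellin}
\Psi_*^-\le\theta\,\Psi_*^+,\qquad\int_0^m\Psi^\pm(v/\lambda)\lambda^{p-1}d\lambda=v^p\,\Psi^\pm_*(v/m).
\end{equation}
Put $\eta=\delta/(\Lambda+2+2^{1/s})$ and $D'=D\max\{1,1/s\}$. Fix an integer $L\ge1$ with $\theta K^{D'(p-q)/L}<1$.

\subsection*{Step 2. Slowly growing sets}
Let $\eps=\eps_0/K$ and $\rho_j=\eps RN^{-1}K^{-L-1-\lfloor j/L\rfloor}$ for $j\ge0$. Start with $\Omega_0=B$. Given $\Omega_j$, cover it by finitely many balls of radius $\rho_j$ centered in $\Omega_j$, and let $\Omega_{j+1}$ be the union of their $K$-fold dilates. Then $B(x,\rho_j)\subset\Omega_{j+1}$ for $x\in\Omega_j$.

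Each $x\in\Omega_j$ is reached from $B$ by a chain whose $i$-th step, $i\ge0$, is shorter than $K\rho_i$. Grouping the steps $L$ at a time gives a chain $y_0\in B,y_1,\dots,y_n=x$ with $d(y_i,y_{i+1})<K^{L-i}\rho_0$. Hence $d(y_0,x)\le\max_iK^{i+1}d(y_i,y_{i+1})<\eps R$. As $\sigma$ is admissible,
\begin{equation}\label{eq:incl}
B(x,\zeta\eps R)\subset B(y_0,\zeta\eps_0R)\subset\zeta\sigma B\qquad(x\in\Omega_j,\ \zeta\ge1).
\end{equation}
In particular $\Omega_j\subset\sigma B$.

\subsection*{Step 3. The thresholds}
Let $x\in\Omega_j$ and $r\le\rho_j$, and let $k_0$ be minimal with $N^{k_0}r>\rho_j$. Then $N^{k_0}r\le\eps R$, so $B(x,N^{k_0+k}r)\subset N^k\sigma B$ by \eqref{eq:incl}. Thus for $v\ge0$,
\begin{equation}\label{eq:far}
\sum_{k\ge k_0}\alpha_k\fint_{B(x,N^kr)}v\,d\mu\lesssim(R/\rho_j)^D\,a_v^*(\sigma B).
\end{equation}
The same bound holds for $\fint_{B(x,r)}v\,d\mu$ when $\rho_j/K\le r\le\rho_j$, since $\fint_{\sigma B}v\,d\mu\le a^*_v(\sigma B)/\max_k\alpha_k$.

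Write $U(x,r)$ and $V(x,r)$ for the means over $B(x,r)$, and let
\[
F(x,r)=\Big(\fint_{B(x,r)}f^q\,d\mu\Big)^{1/q}+r^\beta\Big(\fint_{B(x,r)}h^s\,d\mu\Big)^{1/s}.
\]
Put $\lambda_j=c(R/\rho_j)^{D'}\mathcal T$ with $c$ large. For $\lambda>\lambda_j$ and $x\in\Omega_j$ we then have:
\begin{enumerate}
\item[(A)] If $\rho_j/K\le r\le\rho_j$, then $U(x,r)\le\lambda$ and $F(x,r)\le\eta\lambda$.
\item[(B)] Let $r\le\rho_j$. If $U(x,N^kr)\le\lambda$ for $1\le k<k_0$ and $F(x,N^kr)\le\eta\lambda$ for $0\le k<k_0$, then
\[
V(x,r)\le\Lambda\big(\alpha_0U(x,r)+(1-\alpha_0)\lambda\big)+\delta\lambda .
\]
\end{enumerate}
To see (B), split the three sums in \eqref{eq:RH} at $k_0$ and use \eqref{eq:far}. On $B(x,r)$ this gives $a_u\le\alpha_0U(x,r)+(1-\alpha_0)\lambda+\eta\lambda$, $a_{f^q}\le2(\eta\lambda)^q$ and $r^{\beta s}a_{h^s}\le2(\eta\lambda)^s$.

\subsection*{Step 4. A majorant for the data}
We use a local form of Hedberg's argument \cite{He}. Let $H=(\fint_{\sigma B}h^t\,d\mu)^{1/t}$ and $\vartheta=\min\{1,\beta t/D\}$. Let $B'=B(x,r)\subset\sigma B$ with $r\le R$, and put $w=\mu(B')/\mu(\sigma B)\le1$. Then
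\[
r^\beta\lesssim R^\beta w^{\beta/D}\le R^\beta w^{\vartheta/t},\qquad\Big(\fint_{B'}h^s\,d\mu\Big)^{1/s}\le w^{-1/t}H .
\]
So for a suitable constant $c$ we have $F(x,r)\le g$ on $B'$, where
\[
g:=c\,M(f^q\one_{\sigma B})^{1/q}+c\,R^\beta H^\vartheta M(h^s\one_{\sigma B})^{(1-\vartheta)/s}.
\]
The assumption on $t$ gives $(1-\vartheta)p\le t$, strictly if $t=s$. The maximal theorem, or Kolmogorov's inequality when $t=s$, yields
\begin{equation}\label{eq:g}
\Big(\fint_{\sigma B}g^p\,d\mu\Big)^{1/p}\lesssim\Big(\fint_{\sigma B}f^p\,d\mu\Big)^{1/p}+R^\beta H .
\end{equation}

\subsection*{Step 5. The level set estimate}
Let $\lambda>\lambda_j$ and let $x\in\Omega_j$ be a Lebesgue point with $u(x)>\lambda$. The set of $r\le\rho_j$ with $U(x,r)>\lambda$ or $F(x,r)>\eta\lambda$ is non-empty. By (A), its supremum $r_*$ is at most $\rho_j/K$. Both functions are left continuous in $r$, so the set contains a rational $r$ with $\min\{N,K\}r>r_*$. Then $U(x,Kr)\le\lambda$, and (B) applies to the radius $Kr$.

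If $F(x,r)>\eta\lambda$, put $B_x=B(x,r)$. Then $g>\eta\lambda$ on $B_x$, and
\[
\int_{KB_x}\Psi^+(u/\lambda)\,d\mu\le\int_{KB_x}(u/\lambda)^q\,d\mu\le C_K(\Lambda+\delta)^q\mu(B_x).
\]
Otherwise $U(x,r)>\lambda$, and (B) applies to $r$ as well. Lemma~\ref{lem:test}, used for $u/\lambda$ and $\omega=1-\alpha_0$, gives a ball $B_x$ with center $x$ and radius $r$ or $r/K$ such that
\[
\int_{KB_x}\Psi^+(u/\lambda)\,d\mu\le\int_{B_x}\Psi^-(u/\lambda)\,d\mu .
\]
In both cases $B_x\subset\Omega_{j+1}$. Since $\Psi^+(u/\lambda)=0$ where $u\le\lambda$, Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:level}
\int_{\Omega_j}\Psi^+(u/\lambda)\,d\mu\le\int_{\Omega_{j+1}}\Psi^-(u/\lambda)\,d\mu+c\,\mu(\sigma B\cap\{g>\eta\lambda\}).
\end{equation}

\subsection*{Step 6. Iteration}
For $m>0$ let
\[
I_j=\int_0^m\lambda^{p-1}\int_{\Omega_j}\Psi^+(u/\lambda)\,d\mu\,d\lambda=\int_{\Omega_j}u^p\,\Psi_*^+(u/m)\,d\mu .
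\]
We have $\Psi^+(v)\le v^q$, and $\int_{\sigma B}u^q\,d\mu\lesssim\mathcal T^q\mu(B)$ by \eqref{eq:RH}. Hence $\sup_jI_j<\infty$, and the range $\lambda\le\lambda_j$ contributes at most $c\lambda_j^{p-q}\mathcal T^q\mu(B)$ to $I_j$. On the remaining range we use \eqref{eq:level} and \eqref{eq:mellin}. The result is
\[
I_j\le\theta I_{j+1}+cK^{jD'(p-q)/L}\,\mathcal T^p\mu(B)+c\int_{\sigma B}g^p\,d\mu .
\]
By the choice of $L$, iteration gives $I_0\lesssim\mathcal T^p\mu(B)+\int_{\sigma B}g^p\,d\mu$. As $m\to\infty$, $I_0$ increases to $\Psi_*^+(0)\int_Bu^p\,d\mu$. Now \eqref{eq:g} completes the proof.
\end{proof}

\section{The optimal exponent}\label{sec:opt}

Fix $q>1$, $K>1$ and a tail, normalized by $\alpha=1$. Consider all spaces satisfying \eqref{eq:space} with $C_K=C$, and all $u\ge0$ on them that satisfy \eqref{eq:RH0} with $A=\Lambda$ and have $a_u^*(B)<\infty$ for every ball. Let $P(\Lambda,C)$ be the supremum of those $p$ for which every such $u$ is $p$-integrable on all balls. By Theorem~\ref{thm:main}, $P(\Lambda,C)=\infty$ for $\Lambda\le1$.

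\begin{theorem}\label{thm:opt}
Let $C\ge2$ and $\Lambda>1$. The following hold, with implicit constants depending only on $q$.
\begin{enumerate}
\item[(a)] $P(\Lambda,C)$ is finite, and $\Lambda^q\le G_q(P(\Lambda,C))\le C\Lambda^q$.
\item[(b)] If $\Lambda^q\le2$, then $(C(\Lambda-1))^{-1/2}\lesssim P(\Lambda,C)\lesssim(\Lambda-1)^{-1/2}$.
\item[(c)] If $\Lambda^q\ge2$, then $\kappa_q\le C\Lambda^q\,(P(\Lambda,C)-q)\lesssim1$.
\item[(d)] If $C$ is an integer, then $\displaystyle\lim_{\Lambda\to\infty}C\Lambda^q\,(P(\Lambda,C)-q)=\kappa_q$.
\end{enumerate}
\end{theorem}

All lower bounds for $P$ follow from Theorem~\ref{thm:main}. The upper bounds come from three examples.

\subsection{Two observations}
First, a tail costs almost nothing when the means vary slowly. Suppose that for each ball $B$ there is $\xi>0$ with
\begin{equation}\label{eq:slow}
V(B)\le\Lambda_0\,\xi,\qquad U(\zeta B)\ge e^{-i\delta}\xi\quad\text{for } i=1,2,\dots\text{ and }1\le\zeta\le K^i .
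\end{equation}
Then \eqref{eq:RH0} holds with $A=\Lambda_0/\sum_k\alpha_ke^{-\delta(1+k\log_KN)}$, and the denominator tends to $1$ as $\delta\to0$.

Second, our spaces consist of sequences of digits. Let $Q_n(x)$ be the set of sequences that agree with $x$ up to and including position $n$. For $x\ne y$ let $n(x,y)$ be the largest $n$ with $y\in Q_n(x)$. Let $w_n\ge0$ be functions, non-decreasing in $n$, such that $w_n$ oscillates by at most $\ell$ on each $Q_n$. Define
\begin{equation}\label{eq:dist}
d(x,y)=K^{-\Delta(x,y)/\ell},\qquad\Delta(x,y)=n+w_n(x)+w_n(y),\qquad n=n(x,y),
\end{equation}
and $\Delta(x,x)=\infty$. This $d$ satisfies the first condition in \eqref{eq:space}. Indeed, given distinct $x,y,z$, we may assume by symmetry that $n(x,z)\ge n:=n(x,y)$, and then
\[
\Delta(x,z)\ge n+w_n(x)+w_n(z)\ge\Delta(x,y)-\ell .
\]
In all examples the $w_n$ are locally constant, so that balls are open and generate the same topology as the cylinders $Q_n$.

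\subsection{Proof of (a) and (b)}\label{sec:walk}
Consider sequences $(x_n)_{n\in\mathbb Z}$ of zeros and ones that vanish for all sufficiently negative $n$, with the measure given by $\mu(Q_n)=2^{-n}$. Fix a large integer $m$. Put $Z_n=m$ for $n\le0$. For $n\ge1$ let $Z_n=Z_{n-1}+2x_n-1$, until the walk is absorbed at $0$. Let $X$ be the set, of full measure, where absorption occurs. For $p>q$ put
\[
S_n=\max_{i\le n}Z_i,\qquad S=\max_nS_n,\qquad u=S^{1/p}.
\]
By the gambler's ruin formula, for each integer $i>S_n$ the proportion of $Q_n$ on which $S\ge i$ is $Z_n/i$. So $u\notin L^p(Q_0)$. For $0<r<p$ and $z=Z_n/S_n\in[0,1]$ we get
\begin{equation}\label{eq:moments}
\fint_{Q_n}u^r\,d\mu=S_n^{r/p}+Z_n\sum_{i>S_n}\frac{i^{r/p}-(i-1)^{r/p}}i=S_n^{r/p}\Big(1+\frac{zr}{p-r}+o(1)\Big)
\end{equation}
as $m\to\infty$, uniformly in the cylinder. Comparison of the sum with an integral shows that the error term is non-positive.

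Take $w_n=0$ and $\ell=1$ in \eqref{eq:dist}. The balls are the cylinders, and $C_K=2$. The quotient $(1+\frac{zq}{p-q})(1+\frac z{p-1})^{-q}$ increases on $[0,1]$ and equals $G_q(p)$ at $z=1$. Hence $V^q\le(G_q(p)+o(1))U^q$ on all balls. From a cylinder to its parent, $z$ and $\log S_n$ change by $O(1/m)$. So \eqref{eq:slow} holds with $\xi=U(B)$ and $\delta=o(1)$.

Consequently, if $G_q(p)<\Lambda^q$, then $u$ satisfies \eqref{eq:RH0} for large $m$, and $P(\Lambda,C)\le p$. This proves (a). It also proves (b), since $G_q(p)-1\sim q(q-1)/(2p^2)$ as $p\to\infty$.

\subsection{Proof of (c)}
For $C\le800$ the claim follows from (a). Otherwise choose the integer $\ell$ with $C/20<2^\ell\le C/10$. Keep $X,\mu,u$ from Section~\ref{sec:walk}, but use \eqref{eq:dist} with
\[
w_n=\ell\,\chi(S/S_n).
\]
Here $\chi$ is continuous, equal to $1$ on $[1,\frac54]$, equal to $0$ on $[\frac32,\infty)$, and affine in between. Then $0\le w_{n+1}-w_n\le1/\ell$ for large $m$.

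A ball has the form $B=\{y:\Delta(x,y)>l\}$ with $l\in\mathbb R$. Let $j$ be the least integer with $j+w_j(x)>l$. With all cylinders and all $S_n$ taken at $x$, the definition of $\Delta$ gives:
\begin{itemize}
\item $Q_j\subset B\subset Q_{j-\ell}$, and more generally $K^iB\subset Q_{j-(i+1)\ell}$.
\item If $y\in B\setminus Q_j$, then $w_{n(x,y)}(y)>0$, so $S(y)\le\frac32S_j$.
\item If $y\in Q_{j-\ell+1}$ and $S(y)\le\frac54S_{j-\ell+1}$, then $\Delta(x,y)\ge j+1+w_{j-\ell+1}(x)>l$, so $y\in B$.
\end{itemize}
The points in the last item fill at least one fifth of $Q_{j-\ell+1}$. Hence $\mu(B)\ge2^{\ell-j}/10$, and $\mu(KB)\le2^{2\ell-j}\le C\mu(B)$. By \eqref{eq:moments},
\[
V(B)^q\le S_j^{q/p}\Big(\frac32+\frac{10}{2^\ell}\,\frac p{p-q}\Big).
\]
On $K^iB$ we have $u\ge S_{j-(i+1)\ell}^{1/p}\ge(1+1/m)^{-2i\ell}S_j^{1/p}$ for $i\ge1$. So \eqref{eq:slow} holds with $\xi=S_j^{1/p}$ and $\delta=2\ell/m$.

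Choose $p$ with $1-q/p=800/(C\Lambda^q)$. The bracket above is then less than $\frac32+\frac14\Lambda^q\le\Lambda^q$, so \eqref{eq:RH0} holds for large $m$. Therefore $P(\Lambda,C)-q\le p-q\le1600\,q/(C\Lambda^q)$.

\subsection{Proof of (d)}
Now no constant factor may be lost. Write $b=C$. We choose an integer $k\ge1$ and put $\tau=b^{-k}$. Next we choose an integer $J$ so large that $\pi:=\tau/(bJ)$ satisfies $\pi^{-1/q}\le\tau J$. Last we choose a large integer $m$.

\subsection*{Step 1. The space}
Give $\{0,\dots,b-1\}^{\{1,2,\dots\}}$ the uniform product measure $\mu$. Put $Z_1=m$ if $x_1=0$, and $Z_1=0$ otherwise. Each further digit moves $Z$ by $-1$ if it is $0$, by $+1$ if it is $1$, and not at all otherwise. Let $\nu\ge1$ be the first time at which $Z\in\{0,Jm\}$.

The first $\nu+k$ digits form the first \emph{block} of $x$, and the first $\nu$ digits are its \emph{walk part}. The block is \emph{marked} if its last $k$ digits vanish. This has probability $\tau$, independently of the walk part. Let $H$ be the set where the first block is not marked, and let $x'$ be $x$ with its first block deleted. Repeating the procedure splits almost every sequence into infinitely many independent blocks, numbered $0,1,2,\dots$. Let $X$ be the set of these sequences.

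Suppose that position $n+1$ of $x$ lies in block number $i$. Put $w_n(x)=i$ if that block is marked and the position is in its walk part. Put $w_n(x)=i+1$ otherwise. Define $d$ by \eqref{eq:dist} with $\ell=1$. Explicitly, with $n=n(x,y)$,
\[
\Delta(x,y)=\begin{cases}n+\one_H(x)+\one_H(y),&n<\nu,\\ n+2,&\nu\le n<\nu+k,\\ \nu+k+2+\Delta(x',y'),&n\ge\nu+k.\end{cases}
\]
Thus the balls centered at $x$ form the chain
\begin{equation}\label{eq:chain}
X\supset B_1\supset\dots\supset B_\nu\supset Q_\nu\supset\dots\supset Q_{\nu+k},\qquad B_j:=Q_j\cup(H\cap Q_{j-1}),
\end{equation}
continued inside $Q_{\nu+k}$ by a copy of the chain of $x'$. Multiplying the radius by at most $K$ moves a ball by at most one place. Since $\mu(B_j)=(1-\tau+\tau/b)\,b^{1-j}$, neighbors in the chain have measure ratio at most $b$. So \eqref{eq:space} holds with $C_K=b$.

\subsection*{Step 2. The function}
Let $\varphi(i)=(i/m)^{1/q}$ and $S_j=\max_{i\le j}Z_i$. On $\{x_1=0\}$ and for $1\le j\le\nu$ we use a discrete Az\'ema--Yor martingale \cite{AY},
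\[
Y_j=\varphi(S_j)-\big(\varphi(S_j+1)-\varphi(S_j)\big)(S_j-Z_j).
\]
It is a bounded martingale with $Y_1=1$, because
\[
Y_{j+1}-Y_j=\big(\varphi(S_j+1)-\varphi(S_j)\big)(Z_{j+1}-Z_j).
\]
By concavity of $\varphi$,
\begin{equation}\label{eq:Y}
Y_j\ge(Z_j/m)^{1/q},\qquad Y_j\ge1-1/q,\qquad|Y_{j+1}-Y_j|\le1/m .
\end{equation}

For $J^{1/q}\le T<\pi^{-1/q}$ put $\gamma=(J-T)/(J-J^{1/q})\in[1-\tau,1]$. Define $v=1$ on $\{x_1\ne0\}$, $v=T$ on $W:=\{Z_\nu=Jm\}$, and $v=\gamma Y_\nu$ elsewhere. Then $v\le T$. Write $\bar v_j=\fint_{Q_j}v\,d\mu$. On $\{x_1=0\}$, optional stopping gives
\[
\bar v_j=\gamma Y_j+(T-\gamma J^{1/q})\frac{Z_j}{Jm}\ge\gamma Y_j\qquad(1\le j\le\nu).
\]
By the choice of $\gamma$, we have $\bar v_0=\bar v_1=1$ everywhere. Moreover $|\bar v_j-\bar v_{j-1}|\le2/m$ and $\bar v_j\ge\frac12(1-1/q)$.

The set $\Gamma=W\setminus H$ has measure $\pi$. Define $u$ almost everywhere by
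\[
u(x)=v(x)\quad(x\notin\Gamma),\qquad u(x)=T\,u(x')\quad(x\in\Gamma).
\]
For $r>0$,
\begin{equation}\label{eq:series}
\int_Xu^r\,d\mu=\sum_{i\ge0}(\pi T^r)^i\int_{X\setminus\Gamma}v^r\,d\mu .
\end{equation}
In particular $\int u\,d\mu=1$, and
\[
E:=\int_Xu^q\,d\mu=\frac I{1-\pi T^q},\qquad I:=\int_{X\setminus\Gamma}v^q\,d\mu\in[\tfrac12,\pi^{-1}].
\]
By continuity, $E$ takes every sufficiently large value, and $T\to\pi^{-1/q}$ as $E\to\infty$.

\subsection*{Step 3. The reverse H\"older inequality}
On $Q_{\nu+k}$ the function $u$ is constant or a multiple of a copy of $u$. So it suffices to examine the balls in \eqref{eq:chain}.

The mean $U(B_j)$ is a convex combination of $\bar v_{j-1}$ and $\bar v_j$, while $U(X)=1$ and $U(Q_j)=\bar v_\nu$ for $\nu\le j\le\nu+k$. Hence neighbors in the chain have means with ratio $1+O(1/m)$.

On $X$ and on these $Q_j$ we have $V^q\le E\,U^q$. For $B_j$, the point is that it meets $\Gamma$ only inside $Q_j$. This gains the factor $b$:
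\[
\frac{\mu(\Gamma\cap B_j)}{\mu(B_j)}\le\frac{b^{-j}\,\tau Z_j/(Jm)}{(1-\tau)\,b^{1-j}}=\frac\pi{1-\tau}\,\frac{Z_j}m .
\]
Using $\pi T^q<1$ and \eqref{eq:Y}, we obtain
\[
V(B_j)^q\le T^q+T^qE\,\frac{\mu(\Gamma\cap B_j)}{\mu(B_j)}\le\pi^{-1}+(1-\tau)^{-q-1}E\,\bar v_j^{\,q}.
\]
For large $m$ and $E$, it follows that \eqref{eq:slow} holds with $\xi=U(B)$, $\Lambda_0^q=(1-\tau)^{-q-2}E$ and $\delta=O(1/m)$. After increasing $m$, we conclude that $u$ satisfies \eqref{eq:RH0} with $\Lambda^q=(1-\tau)^{-q-3}E$, for all large $E$.

\subsection*{Step 4. Integrability}
By \eqref{eq:series}, $u\notin L^p$ when $\pi T^p=1$, that is, when
\[
p-q=\frac{-\log(1-I/E)}{\log T}.
\]
Here $\log T\ge q^{-1}\log J$. Given $x_1=0$, the walk ends at $0$ with $S_\nu=i$ with probability $m/(i(i+1))$, for $m\le i<Jm$. In that case $Y_\nu=(1-1/q+O(1/m))\varphi(i)$. Also $\mu(W)T^q\le1/\tau$. Therefore
\[
I\le1+\frac1\tau+\frac1b\Big(1-\frac1q+O(1/m)\Big)^q\sum_{i=m}^{Jm-1}\frac1{i+1},
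\]
and the last sum is at most $\log J$. It follows that
\[
\limsup_{\Lambda\to\infty}\Lambda^q(P(\Lambda,b)-q)\le\frac q{(1-\tau)^{q+3}}\bigg[\frac{1+1/\tau}{\log J}+\frac1b\Big(1-\frac1q+O(1/m)\Big)^q\bigg].
\]
Let $m\to\infty$, then $J\to\infty$, then $k\to\infty$. The right side tends to $\kappa_q/b$. This completes the proof of Theorem~\ref{thm:opt}. \qed

\section{Metric spaces}\label{sec:metric}

The distances used for (c) and (d) need not be metrics. For tails such as $\alpha_k=2^{-k-1}$, the order $1/(C\Lambda^q)$ is sharp among metric spaces as well. We do not know the best constant in that smaller class.

\begin{proposition}
Let $N=2$, $\alpha=1$ and $\alpha_*:=\min\{\alpha_0,\alpha_1\}>0$. Let $b\ge2$ be an integer and $\Lambda\ge4/\alpha_*$. There are a bounded metric space with doubling constant $2b$ and a function $u\in L^q$ satisfying \eqref{eq:RH0} with $A=\Lambda$, such that $u\notin L^p$ for $p=q+2q(4/\alpha_*)^q/(b\Lambda^q)$.
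\end{proposition}

\begin{proof}
For each finite word $w$ in $b$ letters, of length $j\ge0$, take two points $o_w$ and $z_w$, with masses $(2b)^{-j-1}$ and $(b-1)(2b)^{-j-1}$. Let $X_w$ consist of the points whose word begins with $w$, so that $\mu(X_w)=(2b)^{-j}$. If $X_w$ is the smallest such set containing two distinct points, let their distance be $2^{-j}$ if one of them is $o_w$, and $2^{1-j}$ otherwise. Add a point $o_*$ of mass $1$ at distance $2$ from all others. In any triangle, either all sides are within a factor $2$ of each other or the two longest are equal. So this is a metric.

Let $X_w^+$ be $X_w$ together with the point $o$ of the parent word, or with $o_*$ if $w$ is empty. Then $\mu(X_w^+)=2\mu(X_w)$. As the radius is doubled repeatedly, the balls about $o_w$ are $\{o_w\},X_w,X_w^+$, and those about $z_w$ are $\{z_w\},\{z_w,o_w\},X_w^+$. Both lists continue with the sets $X^+$ of the successive ancestors of $w$. The balls about $o_*$ are $\{o_*\}$ and the whole space. Hence the doubling constant is $2b$.

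Put $E=(\alpha_*\Lambda/4)^q\ge1$ and $T^q=2-1/(bE)$. Define $u(o_w)=T^j$, $u(o_*)=T^{-1}$ and $u(z_w)=0$. Summing a geometric series gives $V(X_w)^q=T^{jq}E$. Thus each ball $B$ among $\{z_w,o_w\}$, $X_w$, $X_w^+$ has $V(B)\le T^jE^{1/q}$. One of $B$ and $2B$ equals $X_w^+$, and $U(X_w^+)\ge T^{j-1}/2\ge T^j/4$. This proves \eqref{eq:RH0}, which is trivial for singletons. Finally, $u\notin L^r$ when $T^r=2$, and then $r-q=q\log(2/T^q)/\log T^q\le2q/(bE)$.
\end{proof}

\section{The data term}\label{sec:data}

The condition $1/t\le1/p+\beta/D$ in Theorem~\ref{thm:main} cannot be relaxed.

\begin{proposition}
On $\mathbb R^n$, fix a tail and let $\Lambda>1$, $p>q$, $t\ge s$ and $1/t>1/p+\beta/n$. Then \eqref{eq:RH} does not imply \eqref{eq:concl}.
\end{proposition}

\begin{proof}
Take $u(x)=|x|^{-n/p}$, $f=0$ and $h(x)=c|x|^{-n/p-\beta}$, and let $B=B(x,r)$. As $r/|x|\to0$, we have $V(B)/u(x)\to1$ and, by Fatou's lemma, $\liminf Aa_u(B)/u(x)\ge\Lambda$. Both quotients depend only on $r/|x|$. So there is $\eps>0$ such that \eqref{eq:RH} holds when $r\le\eps|x|$.

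If $r>\eps|x|$, then $V(B)\lesssim r^{-n/p}$, while $r^\beta h\gtrsim c\,r^{-n/p}$ on $N^kB$ for any fixed $k$ with $\alpha_k>0$. Thus \eqref{eq:RH} holds for all balls once $c$ is large. On the unit ball the right side of \eqref{eq:concl} is finite and the left side is not.
\end{proof}

\end{document}
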